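# Local log-normal law and eigenvector dimensions of the Fibonacci fractal matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the density of states of the Fibonacci matrix is asymptotically log-normal, as Katsanos and Evangelou inferred from numerical data. The law holds locally, in windows of arbitrarily small fixed relative width, and separately for each sign of the energy and each reflection parity. This determines the unfolding of the spectrum up to one constant. We also prove that almost all eigenvectors have positive information dimension, and that the eigenvectors at the spectral edges are not fully extended.

&nbsp;

Any study of level statistics starts from the mean density of levels. For spin chains, whose Hamiltonians are sums of $n$ local terms, the integrated density is asymptotically Gaussian [1,2], with an error $O(n^{-1/2})$ [3]. That error is as large as the fraction of levels in a window of fixed width, so it leaves the density itself undetermined. Transfer matrices are products of local factors rather than sums, and in the non-integrable case their full spectra have been studied numerically [4].

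Here we treat the Fibonacci matrix $F=F_n$ of ref. [5]. Its rows and columns are labelled by the $N=N_n$ binary words $\eta$ of length $n$ without adjacent ones, and

$$F(\eta,\zeta)=\prod_{i=1}^n(1-\eta_i\zeta_i).\tag{1}$$

Sorting the words by their last letter gives the block recursion used in ref. [6]. Thus $F$ is the transfer matrix of the hard-square gas at unit activity. Its number of ones is of order $N^{d_f}$, with $d_f=1.8316\ldots$ It commutes with the reversal $R$ of words, so its eigenvalues $E$ fall into four *classes* according to sign and parity.

From sizes $n\le19$, Katsanos and Evangelou [6] reported a log-normal density and a spacing distribution close to the semi-Poisson curve. They found critical eigenvectors, apart from a few extended ones at the edges. We ask what can be proved as $n\to\infty$:

(1) Is the log-normal law true, and on what scale?

(2) Which map unfolds the levels?

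(3) Can typical eigenvectors be localized, and are the edge eigenvectors extended?

The answer to the first question is our main result. Logarithms are natural.

**Theorem 1.** *There is $\sigma>0$ such that $\log|E|$, for a uniformly chosen eigenvalue, has mean exactly zero and standard deviation $\sigma\sqrt n+O(1)$, and is asymptotically normal. Moreover, for each class and each fixed $\Delta>0$,*

$$\#\{E\text{ in the class}:\ y\le\log|E|\le y+\Delta\}=\frac{N\Delta}{4\sigma\sqrt{2\pi n}}\left[e^{-y^2/2\sigma^2n}+o(1)\right],\tag{2}$$

*uniformly in $y\in\mathbb R$. Eigenvalues are counted with multiplicity.*

Eq. (2) does not follow from asymptotic normality. If adjacent ones are allowed, eq. (1) gives the Kronecker power $F_1^{\otimes n}$. This matrix is also globally log-normal, but it has only $n+1$ distinct eigenvalues, which form a geometric progression. The main difficulty is to exclude such an arithmetic structure, even an approximate one with a very fine step. We first prove the global law, then a locality estimate (Lemma 1), then the absence of arithmetic structure (Lemma 2), and last a Fourier bound (Lemma 3).

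We begin by writing $F$ as a product of local gates. Let $b_i$ remove a one from site $i\in\Lambda=\{1,\dots,n\}$, giving zero if the site is empty. The $b_i$ commute and $b_i^2=0$. Put $\nu_i=b_i^*b_i$ and $z_i=1-2\nu_i$. For $X\subset\Lambda$ define the invertible symmetric matrix

$$F[X]=\prod_{i\in X}(1+b_i^*)\prod_{i\in X}z_i\prod_{i\in X}(1+b_i).\tag{3}$$

The entries of $F[\Lambda]$ are $\sum_{\xi\subset\eta\cap\zeta}(-1)^{|\xi|}$. Hence $F=F[\Lambda]$ and $\det F=\pm1$, so $\log|E|$ has mean zero. This is the factorization of Wilf and Lindström [7].

Let $\mathcal A(X)$ be the unital algebra generated by $b_i,b_i^*$ with $i\in X$. Let $X^r$ be the set of sites within distance $r$ of $X$. Algebras of sets at distance at least two commute. Each of the three layers in eq. (3) consists of commuting gates, so conjugation by a layer enlarges a support by at most one site. For each integer $j$ this gives two rules.

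**(L1)** If $a\in\mathcal A(Y)$, then $F[X]^jaF[X]^{-j}$ lies in $\mathcal A(Y^{3|j|})$. It is unchanged when $X$ is replaced by $X\cap Y^{3|j|}$.

**(L2)** One has $F[X]^j=WF[X\setminus K]^j=F[X\setminus K]^jW^*$, where $W^{\pm1}\in\mathcal A(K^{3|j|})$ have operator norms bounded in terms of $j$ and $|K|$.

To obtain (L2), move the gates at $K$ to the left through the remaining layers.

We write $\tau=N^{-1}\mathrm{tr}$, $\langle a,a'\rangle=\tau(a^*a')$ and $\|a\|_2=\langle a,a\rangle^{1/2}$. Distances between matrices refer to this norm, while $\|a\|$ is the operator norm. Positive constants $c,C$ are independent of $n$, and $\asymp$ means equality up to such constants. If $X,Y$ are each unions of at most two intervals, at distance $d\ge4$, then for $a\in\mathcal A(X)$ and $a'\in\mathcal A(Y)$,

$$\|aa'\|_2\asymp\|a\|_2\|a'\|_2,\qquad|\tau(aa')-\tau(a)\tau(a')|\le Ce^{-cd}\|a\|_2\|a'\|_2.\tag{4}$$

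Indeed, the diagonal of $aa'$ is the product of the two diagonals, which depend only on the letters in $X^1$ and $Y^1$. A uniform word is a Markov chain with weight matrix $F_1$, and $F_1^2$ has positive entries. The joint law of the two patterns, divided by the product of their laws, is therefore both $\asymp1$ and $1+O(e^{-cd})$.

Also, every admissible pattern on $l$ consecutive sites has probability $\asymp((1+\sqrt5)/2)^{-l}$. This gives a third rule.

**(L3)** Consider a polynomial in the $b_i,b_i^*$ of an interval avoiding the end sites. Its norm $\|\cdot\|_2$ changes by at most a universal factor when it is translated to another such position in any chain.

The global law now follows by cutting the chain. Let $\mu_n$ be the law of $\log|E|$, with $\mu_0=\mu_{-1}=\delta_0$, and let $\mathcal W$ be the quadratic Wasserstein distance. Delete the gates at site $l+1$ of a chain of length $l+l'+1$. What remains is $(F_l\otimes F_{l'})\oplus(F_{l-1}\otimes F_{l'-1})$, according to the letter at that site. By (L2), each ordered singular value changes by a bounded factor. So, for some $p\ge1/2$,

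$$\mathcal W\big(\mu_{l+l'+1},\ p\,\mu_l*\mu_{l'}+(1-p)\,\mu_{l-1}*\mu_{l'-1}\big)\le C .$$

Taking $l'=0$ gives $\mathcal W(\mu_{l+1},\mu_l)\le C+2^{-1/2}\mathcal W(\mu_l,\mu_{l-1})$, so these distances are bounded. It follows that $\mathcal W(\mu_{l+l'},\mu_l*\mu_{l'})\le C$.

For centred laws, $\mathcal W^2$ is subadditive under convolution. Bisect a chain of $k$ blocks of length $l$ repeatedly. The $i$-th round costs at most $C2^{i/2}$, so

$$\mathcal W(\mu_n,\mu_l^{*k})\le C(\sqrt k+l),\qquad k=\lfloor n/l\rfloor .$$

Let $s_l^2$ be the variance of $\mu_l$. By the ordinary central limit theorem, the law of $\log|E|/\sqrt n$ is asymptotically within $C/\sqrt l$ of the centred Gaussian of variance $s_l^2/l$. This holds for every $l$. Hence there is $\sigma\ge0$ with $|s_l-\sigma\sqrt l|\le C$ and

$$\tau\big(|F|^{it/\sqrt n}\big)\longrightarrow e^{-\sigma^2t^2/2}.\tag{5}$$

Positivity of $\sigma$ will follow from Lemma 3.

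For the local law we study the map $\Gamma a=FaF^{-1}$. It is self-adjoint on the space of matrices, and its eigenvalues are the ratios $E/E'$. Fix an integer $k\ge0$ and an interval $I\subset\Lambda$. Put

$$\partial I=I^1\setminus I,\qquad\Omega=F[I]^k,\qquad\mathcal K(X)=\mathcal A(X)\Omega,$$

where $X\supset\partial I$ is a union of at most two intervals. The choice $k=0$, $I=\Lambda$ gives $\mathcal K=\mathcal A$. Since $F[\Lambda\setminus\partial I]$ commutes with $\Omega$, (L2) shows that $\Gamma^{\pm1}\Omega$ has the form $W\Omega W^{-1}$. Therefore $\|\Gamma^{\pm1}\Omega\|_2\le C\|\Omega\|_2$ and $\Gamma^{\pm1}\mathcal K(X)\subset\mathcal K(X^{3k+3})$.

**Lemma 1.** *Let $s>0$, $A=s+\Gamma^2$ and $g\in\mathcal K(X)$. For every $r\ge0$ there is $v\in\mathcal K(X^r)$ with*

$$\|A^{1/2}(A^{-1}g-v)\|_2\le Ce^{-cr}\|A^{-1/2}g\|_2,$$

*where $c,C$ depend only on $k$.*

*Proof.* We use Richardson's iteration, with a cut chain as preconditioner. Put $K=X^1\setminus X$ and $Y=\Lambda\setminus X^1$, so that $|K|\le4$. Let $\Gamma_X,\Gamma_Y$ be the commuting conjugations by $F[X],F[Y]$. By (L2), every matrix $\xi$ satisfies $\|\Gamma^{\pm1}\xi\|_2\le C\|(\Gamma_Y\Gamma_X)^{\pm1}\xi\|_2$.

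The span $\mathcal M$ of $\mathcal A(X)\Omega\mathcal A(X)$ is invariant under $\Gamma_X^{\pm1}$ and lies in $\mathcal K(X^{3k})$. By (L2), each $\xi\in\mathcal M$ equals $a\Omega_0$, with $a\in\mathcal A(X^{3k+1})$ and $\Omega_0=F[I\setminus K]^k$. Because $\partial I\subset X$, every component of $Y$ lies inside or outside $I$. So $\Omega_0$ commutes with $F[Y]$. With $B=Y\cap X^{3k+4}$, (L1) gives

$$\Gamma_Y^{\pm1}\xi=F[B]^{\pm1}\,\xi\,\big(\Omega_0^{-1}F[B]^{\mp1}\Omega_0\big).$$

The size of $B$ is bounded in terms of $k$. By (L1), so are the norms of both outer factors. Thus, for some $\kappa=\kappa(k)\ge1$,

$$\|\Gamma^{\pm1}\xi\|_2^2\le\kappa\|\Gamma_X^{\pm1}\xi\|_2^2\qquad(\xi\in\mathcal M).\tag{6}$$

Set $u=(s+\Gamma_X^2)^{-1}g\in\mathcal M$ and $p=\langle g,u\rangle=s\|u\|_2^2+\|\Gamma_Xu\|_2^2$. Eq. (6) gives $\langle u,Au\rangle\le\kappa p$ and

$$\|A^{-1/2}g\|_2\le\sqrt s\,\|u\|_2+\|\Gamma^{-1}\Gamma_X^2u\|_2\le\sqrt{2\kappa p}.$$

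The residual $g'=g-Au/\kappa$ lies in $\mathcal K(X^{9k+6})$ and satisfies

$$\|A^{-1/2}g'\|_2^2\le\|A^{-1/2}g\|_2^2-\frac p\kappa\le\Big(1-\frac1{2\kappa^2}\Big)\|A^{-1/2}g\|_2^2 .$$

Repeat this step $\lfloor r/(9k+6)\rfloor$ times, and let $v$ be the sum of the corrections $u/\kappa$. ∎

We need two consequences of the lemma. The first is that, for continuous compactly supported $f$ and $\varepsilon>0$, there is $r=r(k,f,\varepsilon)$ such that every $g\in\mathcal K(X)$ admits $v\in\mathcal K(X^r)$ with

$$\|(1+\Gamma^2)^{1/2}(f(\Gamma)g-v)\|_2\le\varepsilon\|g\|_2.\tag{7}$$

To see this, consider the functions in $C_0(\mathbb R)$ for which the statement holds without the factor $(1+\Gamma^2)^{1/2}$. They form a closed algebra. Lemma 1, applied to $g$ and $\Gamma g$, shows that it contains $1/(1+\lambda^2)$ and $\lambda/(1+\lambda^2)$. By Stone–Weierstrass it is all of $C_0(\mathbb R)$. Approximating $(1+\Gamma^2)f(\Gamma)g$ in this way and applying Lemma 1 once more gives eq. (7).

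The second consequence concerns the multiplicative characters

$$\chi(\lambda)=(\operatorname{sgn}\lambda)^\alpha|\lambda|^{it},\qquad\alpha\in\{0,1\},\qquad\delta(\chi)=\alpha+|t|.$$

Note that $\chi(\Gamma)a=\chi(F)a\chi(F)^*$. If $|t|\le T$, $X$ is an interval, $a\in\mathcal A(X)$ and $\|a\|\le1$, then

$$\|\chi(\Gamma)a-a\|_2\le C\delta(\chi),\qquad\operatorname{dist}\big(\chi(\Gamma)a,\mathcal A(X^r)\big)\le C\delta(\chi)e^{-cr},\tag{8}$$

with $C$ depending on $T$ and $|X|$. The first bound holds because $\|\Gamma^ja\|_2\le C_j$ for each integer $j$, by (L1).

For the second, let $Q$ project onto $\mathcal A(X^r)^\perp$. Lemma 1 and the bound on $\Gamma^{-2}a$ give $\|Q(s+\Gamma^2)^{-1}a\|_2\le C\min(1,e^{-cr}/s)$. Insert this in

$$|\lambda|^w=-\frac{\sin(\pi w/2)}\pi\int_0^\infty\frac{s^{w/2}\,ds}{s+\lambda^2},\qquad\operatorname{Re}w=-1.$$

After decreasing $c$, the function $h(w)=Q|\Gamma|^wa$ has norm at most $Ce^{\pi|\operatorname{Im}w|/2}e^{-cr}$ on that line. Using $\Gamma^2a$ in place of $a$ gives the same on $\operatorname{Re}w=1$. The maximum principle for $e^{w^2}h(w)$ then bounds $h$ by $Ce^{-cr}$ on compact parts of the strip. Since $h(0)=0$, Schwarz's lemma gives eq. (8) for $\alpha=0$. For $\alpha=1$, use $\chi(\Gamma)a=|\Gamma|^{it-1}\Gamma a$.

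We next exclude arithmetic structure. Call a real $\lambda\ne0$ a *bulk ratio* if, for every $\varepsilon>0$, some chain has an interval $X$ at distance at least five from its ends, and a nonzero $v\in\mathcal A(X)$, with

$$\|\Gamma v-\lambda v\|_2\le\varepsilon\|v\|_2.\tag{9}$$

By (L1) and (L3), eq. (9) then holds, with $C\varepsilon$ for $\varepsilon$, for all such translates of $v$ in all chains.

**Lemma 2.** *For each character $\chi\not\equiv1$ there is a bulk ratio with $\chi(\lambda)\ne1$.*

*Proof.* We first prove a corresponding statement in the infinite plane, and then carry it to the centre of the spectrum of $F$.

The hard-square gas on $\mathbb Z^2$ has a unique Gibbs measure at activities below $27/16$ [8]. At unit activity this measure is therefore mixing, has all the lattice symmetries, and is the local limit of large boxes and cylinders. Let $\bar\nu>0$ be its density. Let $G(l,j)$ be the covariance of two occupation numbers at displacement $(l,j)$.

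The lattice line $j=0$ cuts a centred square into mirror halves, which are independent given the configuration on the line. The same is true of the diagonal $l+j=0$. This is reflection positivity [9]; axial and diagonal mirrors are also combined, for another purpose, in ref. [10]. Put

$$G_1(l,j)=G(l,j),\qquad G_2(l,j)=G(j+l,j-l).$$

Both kernels $G_a(l-l',j+j')$ are bounded and positive semidefinite on $\mathbb Z\times\mathbb Z_{\ge0}$. Every such kernel has a representation [11]

$$G_a(l,j)=\int e^{ipl}\lambda^j\,dm_a(p,\lambda),\qquad j\ge0,\tag{10}$$

where $m_a$ is a finite positive measure on the circle times $[-1,1]$. Let $m$ be the $\lambda$-marginal of $m_1$. We claim that $\chi\ne1$ at some nonzero point of its support.

Since $G(0,1)=-\bar\nu^2<0$, the support contains a negative number. This settles the case $t=0$. If the claim fails for $t\ne0$, the support lies in $\{0,\pm1,\pm q,\pm q^2,\dots\}$, with $q=e^{-\pi/|t|}$. Let $\ell>0$ be the largest modulus in the support. Then $m\{\pm\ell\}>0$. Eq. (10) and the symmetry $G(l,j)=G(j,l)$ give $|G(l,j)|\le\ell^{|l|}$.

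Fix an atom $\lambda_0\ne0$ of $m$. Let $P$ be the Lagrange polynomial equal to one at $\lambda_0$ and zero at the other points $\pm1,\dots,\pm q^M$. Its coefficients have absolute sum at most $C^M$, and $|P|\le C^Mq^{M^2}$ on $[-q^M,q^M]$. Integrating $e^{ipl}P(\lambda)$ gives

$$\Big|\int_{\lambda=\lambda_0}e^{ipl}\,dm_1\Big|\le C^M\big(\ell^{\,l}+q^{M^2}\big)\le\ell^{\,l}e^{O(\sqrt l)},$$

where $l$ is large and $M$ is chosen as a sufficiently large multiple of $\sqrt l$. Only finitely many atoms have $|\lambda_0|>\ell^2$, and the rest of $m_1$ contributes at most $\ell^{2j}$ to $G(j,j)$. Hence

$$|G_2(0,j)|=|G(j,j)|\le\ell^{2j}e^{O(\sqrt j)} .$$

Taking $j$ even shows that $m_2$ is supported in $|\lambda|\le\ell^2$. By dominated convergence, $\ell^{-2j}G_2(l,j)$ then converges *uniformly in $l$* as $j\to\infty$ through even values. For each $j$ this function tends to zero as $l\to\infty$, by mixing. Its value at $l=j$ must therefore tend to zero. But that value is $\ell^{-2j}G(0,2j)$, which tends to $m\{\pm\ell\}>0$. This contradiction proves the claim.

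Choose a compact interval $S\not\ni0$ on which $\chi\ne1$ and whose interior meets the support of $m$. Put $o=\lfloor n/2\rfloor$ and $g=(\nu_o-\bar\nu)F^k/\|F^k\|_2$. The moments

$$\langle g,\Gamma^jg\rangle=\frac{\operatorname{tr}\big[(\nu_o-\bar\nu)F^j(\nu_o-\bar\nu)F^{2k-j}\big]}{\operatorname{tr}F^{2k}}$$

are correlations on an $n\times2k$ cylinder. They tend to $G(0,j)$ as $\min(n,k)\to\infty$. Since $m$ has compact support, the spectral measure of $\Gamma$ at $g$ converges to $m$. We can therefore fix $k$ so that this measure gives $S$ mass at least $c$ for all large $n$.

Now take $I=[n/4,3n/4]$ and $\Omega=F[I]^k$. The spectral measures at $g$ and at $\Omega/\|\Omega\|_2$ have bounded moments of orders $\pm2$. Along a subsequence of $n$, both converge to probability measures on $\mathbb R\setminus\{0\}$. Choose $\lambda\in S$ in the support of the first limit, and $\lambda'\ne0$ in the support of the second.

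Apply eq. (7) to narrow bump functions at these two points, with $\Lambda$ in the role of $I$ for the first. For each $\varepsilon>0$ we obtain an $r$ such that, for all large $n$ in the subsequence, there are nonzero $v\in\mathcal A(\{o\}^r)$ and $v'\in\mathcal A((\partial I)^r)$ with

$$\|(\Gamma v-\lambda v)F^k\|_2\le\varepsilon\|vF^k\|_2,\qquad\|(\Gamma-\lambda')(v'\Omega)\|_2\le\varepsilon\|v'\Omega\|_2.\tag{11}$$

Since $v'\Omega\in\mathcal A(I^{r+1})$, the number $\lambda'$ is a bulk ratio.

Let $J=[3n/8,5n/8]$. By (L2), $\Omega=F[J]^kF[I\setminus J^3]^kW^*$. For $a\in\mathcal A(J)$ and nonzero $a'\in\mathcal A(\Lambda\setminus J^3)$, eq. (4) therefore gives

$$\frac{\|aa'\Omega\|_2}{\|a'\Omega\|_2}\asymp\frac{\|aF[J]^k\|_2}{\|F[J]^k\|_2}\asymp\frac{\|aF^k\|_2}{\|F^k\|_2}.\tag{12}$$

The second comparison is the first with $I=\Lambda$ and $a'=1$. The constants depend only on $k$. For large $n$, eqs. (11) and (12) apply to both terms on the right of

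$$(\Gamma-\lambda\lambda')(vv'\Omega)=(\Gamma v-\lambda v)\,\Gamma(v'\Omega)+\lambda v\,(\Gamma-\lambda')(v'\Omega).$$

They bound its norm by $C\varepsilon\|vv'\Omega\|_2$, with $C$ independent of $\varepsilon\le1$, and they show that $vv'\Omega\neq0$. So $\lambda\lambda'$ is also a bulk ratio. As $\chi(\lambda)\ne1$, at least one of $\chi(\lambda')$ and $\chi(\lambda\lambda')$ differs from one. ∎

**Lemma 3.** *For each $T$ there is $C$ such that, for $|t|\le T$,*

$$|\tau(\chi(F))|\le\frac C{n\,\delta(\chi)^2},\qquad|\tau(R\chi(F))|\le\frac Cn .$$

*Proof.* Put $U=\chi(F)$ and $\delta=\delta(\chi)$ in the first case. Put $U=R\chi(F)$ and $\delta=1$ in the second. We may assume that $n$ is large and $n\delta^2\ge1$. We first find a fixed $L$ and, for each $x\in[n/10,4n/10]$, a unitary $u_x\in\mathcal A(\{x\}^L)$ with

$$\|Uu_xU^*-u_x\|_2\ge c\delta.\tag{13}$$

In the second case take $u_x=z_x$. Then $Uz_xU^*=\chi(\Gamma)z_{n+1-x}$. Eqs. (4) and (8) give $\tau(z_xUz_xU^*)=\tau(z_x)^2+o(1)\le1-c$, which implies eq. (13).

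In the first case fix a character $\chi_0$. By Lemma 2, choose a bulk ratio $\lambda$ with $\chi_0(\lambda)\ne1$, or with $|\lambda|\ne1$ if $\chi_0\equiv1$. Then $|\chi(\lambda')-1|\ge c\delta(\chi)$ for $\chi$ near $\chi_0$ and $\lambda'$ in a neighbourhood of $\lambda$. For small $\varepsilon$ in eq. (9), every translate of $v$ has at least half of its spectral weight in that neighbourhood. Hence $\|UvU^*-v\|_2\ge c\delta\|v\|_2$. Now $v$ is a bounded linear combination of four unitaries in its algebra, so one of them satisfies eq. (13). Compactness of the set of characters with $|t|\le T$ makes $c$ and $L$ uniform.

Let $w_x=u_x^*Uu_xU^*$. By eq. (8), $\|w_x-1\|_2\le C\delta$, and $w_x$ is within $C\delta e^{-cr}$ of $\mathcal A(\{x,n+1-x\}^r)$. Eq. (4) then bounds the covariance of $w_x$ and $w_y$ by $C\delta^2e^{-c|x-y|}$.

Let $B_1$ and $B_2$ be the averages of $w_x-1$ over $[n/10,2n/10]$ and $[3n/10,4n/10]$. Put $\theta_i=\tau(B_i)$. Since $1-\operatorname{Re}\tau(w_x)=\frac12\|w_x-1\|_2^2$, we have

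$$|\theta_i|\ge c\delta^2,\qquad\|B_i-\theta_i\|_2^2\le C\delta^2/n .$$

Cyclicity of the trace gives $\tau(U)=\tau(w_xU)=\tau(u_y^*w_xu_y\,w_yU)$. For $x$ in the first interval and $y$ in the second, $\|u_y^*w_xu_y-w_x\|_2\le Ce^{-cn}$. Thus $\tau(B_iU)=0$ and $\tau(B_1B_2U)=O(e^{-cn})$. Consequently

$$\theta_1\theta_2\,\tau(U)=\tau\big[(B_1-\theta_1)(B_2-\theta_2)U\big]+O(e^{-cn}).$$

By Cauchy–Schwarz and $n\delta^2\ge1$, the right side is $O(\delta^2/n)$. Division by $\theta_1\theta_2$ proves the lemma. ∎

*Proof of Theorem 1.* Eq. (5) and Lemma 3 give $e^{-\sigma^2t^2/2}\le C/t^2$ for all $t\ne0$, so $\sigma>0$. It remains to prove eq. (2).

The projector on a class is $\frac14(1\pm\operatorname{sgn}F)(1\pm R)$. Let $h(y)=\int\hat h(t)e^{ity}dt$ be integrable, with $\hat h$ continuous and compactly supported. By Lemma 3,

$$\frac{\sqrt n}N\sum_{\rm class}h(\log|E|-y)=\frac14\int\hat h(t/\sqrt n)\,e^{-ity/\sqrt n}\,\tau\big(|F|^{it/\sqrt n}\big)\,dt+O(n^{-1/2}),$$

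and the integrand is bounded by $C\min(1,t^{-2})$. By eq. (5) and dominated convergence, the right side equals

$$\frac{e^{-y^2/2\sigma^2n}}{4\sigma\sqrt{2\pi}}\int h+o(1),$$

uniformly in $y$. The indicator of $[0,\Delta]$ lies between two such functions $h$ whose integrals are arbitrarily close [12]. This proves eq. (2). ∎

The normalized density of states is therefore, in the sense of eq. (2),

$$\rho(E)\simeq\frac1{2|E|\,\sigma\sqrt{2\pi n}}\exp\Big[-\frac{(\log|E|)^2}{2\sigma^2n}\Big].$$

The centre $-1.79$ fitted in ref. [6] cannot be the mean of $\log|E|$, which vanishes. The factor $1/|E|$ offers a possible explanation. Plotted against $\log_{10}|E|$, the function $\rho(E)$ is a Gaussian whose width $s$ and centre $-s^2\log10$ are linked. The reported width $0.91$ would put the centre at $-1.91$.

The second question can now be answered. With $\Phi$ the standard normal distribution function, each class is unfolded by

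$$E\longmapsto\frac N4\,\Phi\Big(\frac{\log|E|}{\sigma\sqrt n}\Big).$$

By eq. (2), the unfolded levels have mean spacing $1+o(1)$ in every window of fixed relative width with $|\log|E||=O(\sqrt n)$. Since $\Delta$ is arbitrary, the ratio of consecutive levels of a class tends to one uniformly in this range. For the same reason every eigenvalue has multiplicity $o(N/\sqrt n)$. The two parities are asymptotically equally represented in each such window. A spacing histogram of the full matrix thus mixes two sectors of equal density, and these should be separated before it is read as evidence of critical statistics.

We come to the third question. For a unit eigenvector $\psi$ put $p(\eta)=|\psi(\eta)|^2$, and define

$$D_1=-\frac{\sum p\log p}{\log N},\qquad D_2=-\frac{\log\sum p^2}{\log N}.$$

**Theorem 2.** *There is $\gamma>0$ such that the following hold for large $n$.*

*(a) In any orthonormal eigenbasis, all but $O(N/n)$ vectors have $D_1\ge\gamma$.*

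*(b) Every eigenvector with $|E|\ge N^{-\gamma}\|F\|$ has $0.66\le D_2\le1-\gamma$. This includes the eigenvectors of the largest and of the most negative eigenvalue.*

*Proof of (a).* We show that low entropy would force a certain local commutator to nearly annihilate $\psi$, whereas on most eigenvectors it does not.

Let $H=\log|F|$ and $U=e^{itH}$. For $x\in[n/4,3n/4]$ put $z=z_x$ and $a=U^*zU$. All entries of $F^2$ are positive, so $F^2$ does not commute with $z$. By (L1) and (L3), $\|\Gamma^2z-z\|_2\ge c$. The inequality $(\lambda^2-1)^2\le2(1+\lambda^4)|\log|\lambda||$ and Cauchy–Schwarz then give $\|[H,z]\|_2\ge c$. The bounds on $\|\Gamma^jz\|_2$ also give

$$[z,a]=-2it\,z[H,z]+O(t^2)$$

in $\|\cdot\|_2$, uniformly in $x$ and $n$. We fix a small $t$ for which $\|[z,a]\|_2\ge c_0>0$.

Let $\tilde F=F[\Lambda\setminus\{x\}]$, $\tilde U=|\tilde F|^{it}$ and $V=U\tilde U^*$. Then $V=|\Gamma'|^{it}1$, where $\Gamma'\xi=F\xi\tilde F^{-1}$ is self-adjoint. For intervals $X\ni x$, the maps $\Gamma'^{\pm1}$ send $\mathcal A(X)$ into $\mathcal A(X^3)$. By (L2), they satisfy eq. (6) on $\mathcal A(X)$ with $\Gamma'_X\xi=F[X]\xi F[X\setminus\{x\}]^{-1}$, and $\|\Gamma'^j1\|_2\le C_j$. The proofs of Lemma 1 with $k=0$ and of eq. (8) therefore apply to $\Gamma'$.

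So $a$ and $V$ are within $Ce^{-cr}$ of their orthogonal projections $a_r,V_r$ on $\mathcal A(\{x\}^{r-2})$. This projection is a conditional expectation, so $\|a_r\|,\|V_r\|\le1$.

Fix $r$. Let $O_x$ be one of the five operators

$$(V-V_r)^*,\quad(V-V_r)^*z,\quad a-a_r,\quad(a-a_r)z,\quad[z,a],$$

and let $B$ be the average of $O_x^*O_x$ over $x$. These terms are bounded and exponentially well approximated by local operators, so eq. (4) gives $\|B-\tau(B)\|_2^2=O(1/n)$. As in the weak eigenstate thermalization argument [13], we use

$$\frac1N\sum_\psi|\langle\psi,B\psi\rangle-\tau(B)|^2\le\|B-\tau(B)\|_2^2 .$$

Apart from $O(N/n)$ exceptional eigenvectors, the root mean square of $\|O_x\psi\|$ over $x$ is thus at most $Ce^{-cr}$ for the first four operators, and at least $c_0/2$ for the fifth.

Suppose a non-exceptional $\psi$ has $D_1<\gamma$. Apply the chain rule for entropy to each residue class of $x$ modulo $r$. The conditional entropies of $\eta_x$ given $\eta_1,\dots,\eta_{x-r}$ then sum to at most $r\gamma n$. The error probability of the best guess of a bit is at most its conditional entropy. Hence there are diagonal sign matrices $f_L$, depending on the sites $\le x-r$, with $z\psi\approx f_L\psi$. Here $\approx$ means that the difference has root mean square norm, over $x$, at most $C(e^{-cr}+\sqrt{r\gamma})$. Likewise $z\psi\approx f_R\psi$, with $f_R$ depending on the sites $\ge x+r$.

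Both $f_L$ and $f_R$ commute with $a_r$ and $V_r^*$. Since $\tilde U$ factorizes across $x$, the unitary $f=\tilde U^*f_L\tilde U$ lies in $\mathcal A([1,x-1])$. It therefore commutes with $z$ and $f_R$. Writing $U\psi=\omega\psi$, we find

$$\tilde Uf\psi=\omega f_LV^*\psi\approx\omega V_r^*f_L\psi\approx\omega V_r^*z\psi\approx\omega V^*z\psi=\tilde Ua\psi .$$

Thus $f\psi\approx a\psi$, and

$$za\psi\approx fz\psi\approx f_Rf\psi\approx f_Ra\psi\approx a_rf_R\psi\approx a_rz\psi\approx az\psi .$$

So $c_0/2\le C(e^{-cr}+\sqrt{r\gamma})$. This is false if $r$ is chosen large and then $\gamma$ small. ∎

*Proof of (b).* Testing $F$ on the constant vector gives $\|F\|\ge cN^{d_f-1}$. The eigenvalue equation gives $|\psi(\eta)|\le\sqrt N/|E|$. Therefore $\sum p^2\le CN^{3-2d_f+2\gamma}$. Since $2d_f-3>0.663$, the lower bound holds for small $\gamma$.

For the upper bound let $\mathcal N=\sum_i\nu_i$. The quantity $(nk)^{-1}\partial_h\log\operatorname{tr}(Fe^{h\mathcal N}F)^k$ is the density on alternate rows of a cylinder, those rows having activity $e^h$. By uniqueness of the Gibbs measure, it tends to $\bar\nu$ when $h\to0$ and $n,k\to\infty$ in any manner.

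On any $d$-regular graph the hard-core density at unit activity is at most $2^{d-1}/(2^{d+1}-1)$ [14]. Applied to tori, this gives $\bar\nu\le8/31<0.26$. Integrate in $h$ and let $k\to\infty$. For some fixed $h>0$ and all large $n$ we obtain $\|Fe^{h\mathcal N}F\|\le e^{0.26hn}\|F\|^2$. Hence

$$\sum_\eta p(\eta)e^{h|\eta|}=E^{-2}\langle\psi,Fe^{h\mathcal N}F\psi\rangle\le N^{2\gamma}e^{0.26hn}.$$

For small $\gamma$, at least half of $p$ therefore lies on words with fewer than $0.27n$ ones. There are $\binom{n+1-j}j$ words with $j$ ones. The exponential rate of this number has its unique maximum at $j/n=(5-\sqrt5)/10>0.276$. So the words in question number at most $N^{1-c}$. Cauchy–Schwarz gives $\sum p^2\ge\frac14N^{c-1}$, which is the upper bound.

Lastly, let $\psi_0$ be the unit Perron vector, and put $\beta=\|\nu_1\psi_0\|^2$. This is the occupation probability of a boundary site of the infinite strip. Conditioning on everything outside that site and its three neighbours shows that $\beta\ge1/16$. Since

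$$0=\langle\nu_1\psi_0,F\nu_1\psi_0\rangle\ge\beta^2\|F\|+\beta E_{\min},$$

we get $|E_{\min}|\ge\|F\|/16$. So both edges are covered. ∎

To summarize, the log-normal density seen numerically in ref. [6] is asymptotically exact. It holds in every window of fixed relative width and in each symmetry class. Almost all eigenvectors have positive information dimension, and those at the edges have $D_2$ bounded away from one, contrary to what the finite-size data suggested. We have obtained $\sigma$ as a limit, not in closed form. Our windows still contain exponentially many levels, so the limiting nearest-neighbour distribution $P(S)$, and with it the semi-Poisson proposal, remains open.

&nbsp;

[1] M. Hartmann, G. Mahler and O. Hess, Lett. Math. Phys. **68**, 103 (2004).

[2] J. P. Keating, N. Linden and H. J. Wells, Commun. Math. Phys. **338**, 81 (2015).

[3] M. Cramer, F. G. S. L. Brandão, M. Guţă, Á. M. Alhambra and M. Scandi, arXiv:2605.03829.

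[4] H. Meyer, J.-C. Anglès d'Auriac and H. Bruus, arXiv:cond-mat/9604042.

[5] B. D. Stošić, T. Stošić, I. P. Fittipaldi and J. J. P. Veerman, J. Phys. A **30**, L331 (1997).

[6] D. E. Katsanos and S. N. Evangelou, *Level-spacing distribution of a fractal matrix*, arXiv:cond-mat/0111080.

[7] H. S. Wilf, Bull. Amer. Math. Soc. **74**, 960 (1968); B. Lindström, Proc. Amer. Math. Soc. **20**, 207 (1969).

[8] D. Weitz, Proc. 38th ACM Symposium on Theory of Computing, 140 (2006).

[9] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[10] Z. Qiu, arXiv:2611.35889.

[11] C. Berg, J. P. R. Christensen and P. Ressel, *Harmonic Analysis on Semigroups* (Springer, 1984), Ch. 4.

[12] J. D. Vaaler, Bull. Amer. Math. Soc. **12**, 183 (1985). The Fourier scheme is the classical one for non-lattice sums; see C. Stone, Ann. Math. Statist. **36**, 546 (1965).

[13] G. Biroli, C. Kollath and A. M. Läuchli, Phys. Rev. Lett. **105**, 250401 (2010).

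[14] E. Davies, M. Jenssen, W. Perkins and B. Roberts, J. London Math. Soc. **96**, 47 (2017).
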